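# Reduction and irreducibility of the Schlesinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin and Mazzocco showed that a solution of the Schlesinger system $S_{(n,m)}$ with reducible monodromy and distinct exponents at infinity lies in a tower of Picard–Vessiot extensions over solutions of lower rank. They left open whether a generic solution admits any reduction. We remove the hypothesis on the exponents and show that one Picard–Vessiot extension suffices. We then settle their open problem: for all $n\ge3$ and $m\ge2$, a generic solution admits no reduction.

## 1. Introduction

The Schlesinger system $S_{(n,m)}$ for $m\times m$ matrices $A_1(u),\dots,A_n(u)$ is
$$\partial_jA_i=\frac{[A_i,A_j]}{u_i-u_j}\quad(i\ne j),\qquad \partial_jA_j=-\sum_{i\ne j}\frac{[A_j,A_i]}{u_j-u_i},\qquad \partial_j=\frac{\partial}{\partial u_j}.$$
We work on a product $U$ of $n$ small disjoint discs, which may be shrunk finitely many times. Let $\mathcal M$ be the field of meromorphic functions on $U$. For a solution $A$, let $K_A\subset\mathcal M$ be the differential field generated over $\mathbb C(u)$ by its entries. Let $\rho_A$ be the monodromy of $d\Phi/dz=\sum_i A_i(z-u_i)^{-1}\Phi$. It is a representation of the free group $\pi$ on $n$ generators. A *Picard–Vessiot (PV) extension* of $K$ is generated by the solutions of one integrable linear Pfaffian system over $K$.

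### Previous results

Building on Malek [Mk] and Mazzocco [Mz], Dubrovin and Mazzocco proved the following [DM, Theorem 1.1]. Suppose that $A_\infty=-\sum A_i$ has distinct eigenvalues and that $\rho_A$ has a $k$-dimensional invariant subspace. Then $K_A$ lies in a tower of PV extensions, of unspecified height, over the field generated by a solution of $S_{(n,k)}$ and a solution of $S_{(n,m-k)}$. Later work gives triangular forms under inequalities on the exponents [GL], and explicit results for triangular systems [GL, CM, DGS].

The introduction of [DM] ends with the *irreducibility problem*. It asks for a proof that a generic solution cannot be obtained from solutions of $S_{(n',m')}$ with $n'<n$ or $m'<m$ by *admissible operations*. These are tensor products of fields in disjoint sets of variables, addition of a variable, composites, and PV extensions.

The case $(n,m)=(3,2)$ is Painlevé VI. Its irreducibility is due to Watanabe [Wa]. Cantat and Loray [CL] computed its Galois groupoid for all non-Picard parameters; see also [BCD, DDLT]. These proofs use that the phase space is a surface. I know of no earlier proof for any other $(n,m)$.

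### New results

**Theorem A.** *Let $A,B^1,\dots,B^s$ be solutions of Schlesinger systems in $u_1,\dots,u_n$, of arbitrary ranks. Suppose that every composition factor of $\rho_A$ is, up to a character twist, a composition factor of some $\rho_{B^l}$. Then $K_A$ is contained in a single PV extension of $K_{B^1}\cdots K_{B^s}$.*

There is no hypothesis on the residues. They may be resonant or non-diagonalizable.

**Corollary 1.** *If $\rho_A$ has an invariant subspace of dimension $k$, with $0<k<m$, there are solutions $B'$ of $S_{(n,k)}$ and $B''$ of $S_{(n,m-k)}$ such that each of $K_A$ and $K_{B'}K_{B''}$ lies in a single PV extension of the other. If $\rho_A$ is triangular, then $K_A$ lies in a single PV extension of $\mathbb C(u)$.*

For the remaining statements let $n\ge3$ and $m\ge2$, and put
$$d=(m-1)\big((n-1)m-2\big)\ge2 .$$
Call $A$ *generic* if no nonzero element of $\mathbb Q[u]\otimes\mathbb Q[\mathfrak{gl}_m^n]^{GL_m}$ vanishes identically on $(u,A(u))$.

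This holds whenever the entries of $A(u^0)$ are algebraically independent over $\mathbb Q(u^0)$ at some point $u^0$, and so for almost all initial conditions. Indeed, the Taylor coefficients at $u^0$ of a relation are polynomials over $\mathbb Q(u^0)$ in the initial values. They must vanish identically, so the relation holds on all solutions and is zero.

Let $K_A^{\rm inv}\subset K_A$ be generated over $\mathbb C(u)$ by the traces of words in the $A_i$. A *$d$-tower* is a finite chain of differential subfields of $\mathcal M$, starting at $\mathbb C(u)$, in which each step $K\subset K'$ has one of the following types. The index $j$ may change from step to step.

- **(a)** $\operatorname{trdeg}K'/K<d$.
- **(b)** For some $j$, the field $K'$ is generated over $K$ by solutions of homogeneous linear ordinary differential equations in $\partial_j$ over $K$. This includes adjoining arbitrary functions independent of $u_j$.
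- **(c)** $K'=K(g)$, where $g$ is an $\mathcal M$-point of a connected complex algebraic group and, for some $j$, $(\partial_jg)g^{-1}$ is defined over $K$. This includes substitution into abelian functions.

**Theorem B.** *Let $A$ be a generic solution of $S_{(n,m)}$, and let $\mathbb C(u)\subset K\subset\mathcal M$ be a field.*

1. *If $K$ is stable under some $\partial_j$, then $\operatorname{trdeg}(KK_A^{\rm inv}/K)$ is $0$ or $d$.*
2. *If $K$ is the top of a $d$-tower, then $\operatorname{trdeg}(KK_A^{\rm inv}/K)=d$.*

**Corollary 2 (irreducibility).** *A generic solution of $S_{(n,m)}$ lies in no field of functions of $u_1,\dots,u_n$ obtained by admissible operations from solutions of systems $S_{(n',m')}$, each having $n'<n$ or $m'<m$. In fact $\operatorname{tr}(A_1A_2)$ is transcendental over every such field.*

**Corollary 3 (sharpness of the reduction).** *Let $A$ be any solution. Suppose that a composition factor of $\rho_A$ is the monodromy of a generic solution of $S_{(n,k)}$, with $k\ge2$. Then $A$ cannot be obtained by admissible operations from systems with fewer than $n$ variables or of rank less than $k$.*

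Genericity includes genericity of the exponents. We do not classify the special solutions that admit a reduction.

**Sources of ideas.** Approaching irreducibility through first integrals on frame bundles goes back to Malgrange [Mg] and Casale [Ca]. The degeneration in §5 is in the spirit of Casale–Davy [CD]. The torus actions in §4 are higher-rank bending flows [KM], and they play the role of the Dehn twists in [CL]. The pointed universal extension in §2 is a familiar device for unipotent connections; see [AIK].

## 2. Proof of Theorem A

Put $K=K_{B^1}\cdots K_{B^s}$. Adding constant scalars to the matrices of $B^l$ twists its monodromy by an arbitrary character and does not change its field. So we may ignore twists.

A *connection* over a differential field is a finite-dimensional vector space with commuting operators $\nabla_j$ satisfying the Leibniz rule for $\partial_j$. It becomes trivial over a PV extension. A subconnection of a trivial connection is spanned by horizontal vectors, and the constants of $\mathcal M$ are $\mathbb C$. This gives:

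**(∗)** If $Q$ is a trivial connection over $L$, where $K\subset L\subset\mathcal M$, then every subquotient of $Q\otimes_L\mathcal M$ is defined and trivial over $L$.

A *family* over $K$ is a free module of finite rank over $K[z,\prod(z-u_i)^{-1}]$ with commuting operators $\nabla_z,\nabla_1,\dots,\nabla_n$ satisfying the Leibniz rules. After shrinking $U$, a family $P$ is a flat bundle on $\{(z,u):z\ne u_i\text{ for all }i\}$. It therefore has a monodromy representation $\rho(P)$ of $\pi$. A solution $B$ defines a family $N_B$, with a standard basis, by
$$\nabla_z=\partial_z-\sum_i\frac{B_i}{z-u_i},\qquad \nabla_j=\partial_j+\frac{B_j}{z-u_j}.$$
Call a family *good* if it is an iterated extension of families $Q\otimes N_B$, where the connections $Q$ and the solutions $B$ are defined over $K$. For fixed $u$, a good family has regular singularities. Fix $z_0\in\mathbb C$ outside the $n$ discs.

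**Step 1. $\rho_A$ is a subquotient of $\rho(P)$ for a good family $P$ over $K$.**

We prove this by induction on length for every representation $\rho$ whose composition factors are as in the theorem. Write $0\to\rho'\to\rho\to\rho''\to0$, where $\rho'$ is a subquotient of $\rho(P')$ with $P'$ good, and $\rho''$ is a subquotient of $\rho(N)$ with $N=N_B$.

Then $\rho$ is a subquotient of an extension $\tilde\rho$ of $\rho(N)$ by $\rho(P')$. To see this, write $\rho'=W_1'/W_2'$ and $\rho''=W_1''/W_2''$. Lift the off-diagonal block of each free generator of $\pi$ to a linear map $\rho(N)\to W_1'$ vanishing on $W_2''$. These lifts define $\tilde\rho$, and $\rho=(W_1'\oplus W_1'')/(W_2'\oplus W_2'')$.

Let $\mathcal G=\operatorname{Hom}(N,P')$ and $\mathcal G_0=(z-z_0)\mathcal G$. The map $\nabla_z:\mathcal G_0\to\mathcal G$ is injective and commutes with the $\nabla_j$. Its cokernel $Q$ is finite-dimensional, by finiteness of de Rham cohomology. So $Q$ is a connection over $K$.

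Choose a $K$-linear section $\omega\in Q^*\otimes\mathcal G$ of $\mathcal G\to Q$. Its image in $Q^*\otimes Q$ is the identity, which is horizontal. Hence
$$\nabla_j\omega=\nabla_z\eta_j\quad\text{with }\eta_j\in Q^*\otimes\mathcal G_0 .$$
Injectivity of $\nabla_z$ on $\mathcal G_0$ gives $\nabla_i\eta_j=\nabla_j\eta_i$. Thus the block triangular operators $\nabla_z+\omega$ and $\nabla_j+\eta_j$ on $P'\oplus(Q\otimes N)$ commute. They define a good family $P''$.

The space $\mathcal G$ has a countable $K$-basis of partial fractions, each lying in $\omega(Q)+\nabla_z\mathcal G$. Specialize these countably many identities at a point $u^*$ where all their coefficients are holomorphic. We find that $\omega(Q_{u^*})$ spans $H^1_{dR}(\mathcal G_{u^*})$. For regular singular connections, algebraic de Rham cohomology equals the cohomology of the local system [De, II.6.2]. So
$$H^1_{dR}(\mathcal G_{u^*})=\operatorname{Ext}^1_\pi(\rho(N),\rho(P')).$$
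Hence $\tilde\rho$ is the monodromy of the extension with off-diagonal block $\omega(h)$, for some $h\in Q_{u^*}$. This extension embeds in $(P''\oplus N)_{u^*}$ by $(v',v)\mapsto(v',h\otimes v,v)$. Take $P=P''\oplus N$.

**Step 2. Over $\mathcal M$, the family $N_A$ is a subquotient of $P$.**

A horizontal holomorphic map between families with regular singularities is rational in $z$ for each $u$. Its Laurent coefficients at the singular points are holomorphic in $u$, so Baire's theorem bounds its pole orders. It is therefore a morphism of families over $\mathcal M$.

A $k$-dimensional subrepresentation of $\rho(P)$ comes from a subfamily over $\mathcal M$. Indeed, its determinant is the monodromy of a constant rank one solution $c$, and the resulting morphism $N_c\to\bigwedge^kP$ gives its Plücker coordinates.

We obtain subfamilies $V_2\subset V_1\subset P\otimes\mathcal M$ and an isomorphism $V:=V_1/V_2\cong N_A$ over $\mathcal M$. Let $e_1,\dots,e_m\in V$ correspond to the standard basis.

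**Step 3. Descent to one PV extension.**

For $x\in\{u_1,\dots,u_n,\infty\}$ let $t=z-x$, or $t=1/z$ if $x=\infty$. Put $D_j=\nabla_j+\nabla_z$ if $x=u_j$, and $D_j=\nabla_j$ otherwise. These operators commute with each other and with $t$.

By a lattice at $x$ we mean a lattice over the local ring of the $z$-line at $x$. The standard basis of any $N_B$ spans a lattice stable under the $D_j$. Let $E_x$ be the lattice spanned by the $e_a$, and note that $D_je_a\in tE_\infty$ at infinity.

The family $P$ has a $D_j$-stable lattice $\Lambda_x$ over $K$: in each successive extension, take $\Lambda'\oplus t^l\Lambda''$ with $l$ large. Let $\bar\Lambda_x$ be the induced lattice in the subquotient $V$. Choose $k$ such that
$$t^{k-1}\bar\Lambda_x\subset E_x\subset t^{-k}\bar\Lambda_x\quad\text{for all }x .$$
Let $L/K$ be the PV extension of the connection
$$P/(z-z_0)P\ \oplus\ \bigoplus_x t^{-k}\Lambda_x/t^k\Lambda_x .$$

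By (∗), the fibres of $V_1$ and $V_2$ at $z_0$ are defined over $L$. The formal $\nabla_z$-horizontal sections with initial values in $L$ have coefficients in $L$. So the ratios of the Plücker coordinates of $V_1$ and $V_2$ lie in $\mathcal M(z)\cap L((z-z_0))=L(z)$. Thus $V$ and the $\bar\Lambda_x$ are defined over $L$.

By (∗) again, every $E_x$ is defined over $L$, and $E_\infty/tE_\infty$ is a trivial connection over $L$. Therefore
$$\mathcal Me_1+\dots+\mathcal Me_m=V\cap\bigcap_xE_x$$
is defined over $L$, and so is its natural isomorphism onto $E_\infty/tE_\infty$. The images of the $e_a$ are horizontal, hence $L$-rational. So the $e_a$ are $L$-rational, and the matrix of $\nabla_z$ in this basis has entries in $L(z)$. This proves $K_A\subset L$. ∎

**Proof of Corollary 1.** By the Bolibruch–Kostov theorem [AB], every irreducible representation of $\pi$ is the monodromy of a Fuchsian system with the prescribed poles. It is therefore the monodromy of a Schlesinger solution. Realize in this way the composition factors of the invariant subspace and of the quotient, and let $B'$ and $B''$ be the respective direct sums. Apply Theorem A in both directions. The last assertion follows because rank one solutions are constant. ∎

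A composition factor that is scalar around $l$ of the points $u_i$ can be twisted to be trivial there. It is then realized by a solution in the other $n-l$ variables. So Theorem A also gives the reduction for scalar monodromy matrices [DM, Theorem 1.5] with one PV extension.

## 3. The phase space and its frame bundles

From now on $n\ge3$ and $m\ge2$. "Very general" means outside a countable union of proper closed subvarieties.

Let $\Theta$ be the variety of $(n+1)$-tuples of monic polynomials of degree $m$ such that:

- each polynomial has simple roots;
- the sum of all the roots is zero;
- for $0<k<m$, no choice of $k$ roots from each polynomial has sum zero.

Consider the tuples $(A_1,\dots,A_n)$ for which the characteristic polynomials of $A_1,\dots,A_n,A_\infty$ form a point of $\Theta$. They form a dense affine open subset of $\mathfrak{gl}_m^n$, and all of them are irreducible. The quotient $M$ of this set by $PGL_m$ is a smooth irreducible affine variety defined over $\mathbb Q$. The map $M\to\Theta$ is smooth. Its fibres are symplectic reductions of products of $n+1$ regular semisimple orbits, of dimension
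$$(n+1)(m^2-m)-2(m^2-1)=d .$$

All differentials and jets are taken **along the fibres over $\Theta$**. Let $\Omega$ be the relative cotangent bundle. A function with zero differential is called a *Casimir*. For a rational function this means that it is algebraic over $\mathbb C(\Theta)$.

The Hamiltonian field $X_h$ of a function $h$ is $\dot A_k=[\operatorname{grad}_kh,A_k]$, with gradients taken for the trace form. For $i=2,\dots,n$ put
$$h_i=\operatorname{tr}(A_1A_i),\qquad X_i=X_{h_i}.$$
The first Schlesinger flow is the derivation
$$\mathcal D=\frac{\partial}{\partial u_1}+\sum_{i=2}^n\frac{X_i}{u_1-u_i}.$$

Let $P_r$ be the variety of *$r$-frames*, that is, $r$-jets at $0$ of symplectic germs from $(\mathbb C^d,0)$ to a fibre of $M\to\Theta$. Then $P_0=M$, and $P_r\to M$ is a principal bundle under the connected group $G_r$ of $r$-jets of symplectic germs of $(\mathbb C^d,0)$. We have $G_1=Sp_d$, and $P_r\to P_{r-1}$ has connected fibres. A frame is a point of $M$ with values in $\mathcal A_r=\mathbb C[w_1,\dots,w_d]/(w)^{r+1}$.

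Hamiltonian flows act on frames by composition. So Hamiltonian fields lift to $P_r$, and we use the same letters for the lifts. Let $\mathfrak m_q$ be the maximal ideal of $q\in M$ in its fibre, and put $\mathcal J_r(q)=\mathfrak m_q/\mathfrak m_q^{r+2}$. For a frame $p$ over $q$, the map $h\mapsto X_h(p)$ identifies $\mathcal J_r(q)$ with the tangent space at $p$ to the fibre of $P_r\to\Theta$. For $r\ge1$, the subspace $\operatorname{Sym}^{r+1}\Omega_q$ corresponds to the fibre of $P_r\to P_{r-1}$.

The main step towards Theorem B is the following statement. It says that the symplectic form is the only differential invariant of the flow along the fibres.

**Theorem C.** *For every $r\ge0$, each $f\in\mathbb C(P_r)(u)$ with $\mathcal Df=0$ is algebraic over $\mathbb C(\Theta)(u_2,\dots,u_n)$.*

## 4. The autonomous flows

Let $I_r\subset\mathbb C(P_r)$ be the field of common first integrals of $X_2,\dots,X_n$.

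**Proposition 4.** *For every $r$, the field $I_r$ consists of Casimirs.*

A *rational subbundle* of a vector bundle on $M$ is a rational section of one of its Grassmann bundles. It is regular outside a subset of codimension at least two. We call it *invariant* if the flows of $X_2,\dots,X_n$ preserve it.

Since $I_r$ is $G_r$-stable, the common kernel of the differentials of its elements descends to a rational subbundle $R_r\subset\mathcal J_r$. This subbundle is invariant. If $h$ is a local holomorphic function and $X_h$ kills $I_r$, then the jets of $h$ lie in $R_r$ wherever $R_r$ is regular.

### 4.1. Torus actions

For a nonempty $J\subset\{1,\dots,n\}$, let $A_J=\sum_{i\in J}A_i$. Pass to the étale cover of a dense open subset of $M$ on which the eigenvalues $\sigma_1,\dots,\sigma_m$ of $A_J$ are distinct and ordered. The torus $T_J=(\mathbb C^*)^m/\mathbb C^*$ acts on this cover. It conjugates the $A_i$ with $i\in J$ by matrices that are diagonal in an eigenbasis of $A_J$, and it fixes the other $A_i$. The gradient of $\sigma_a$ is the corresponding spectral projector, so the fields $X_{\sigma_a}$ generate this action.

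**Lemma 5.** *For every $J$, the fields $X_{\sigma_a}$ kill $I_r$. Consequently $T_J$ preserves $R_r$ and every invariant rational subbundle of $\Omega$.*

*Proof.* For $J=\{1\}$ the action is trivial. All other cases are covered by treating a nonempty $J\subset\{2,\dots,n\}$ together with $J^+=J\cup\{1\}$.

Order the spectra $\sigma$ of $A_J$ and $\sigma^+$ of $A_{J^+}$. The two torus actions commute and preserve both spectra. Put $T=T_{J^+}\times T_J$. Up to a Casimir,
$$\sum_{i\in J}h_i=\tfrac12\operatorname{tr}A_{J^+}^2-\tfrac12\operatorname{tr}A_J^2. \tag{1}$$
So the flow of $\sum_{i\in J}X_i$ is $q\mapsto\exp(s\lambda(q))\,q$, where $\lambda=(\sigma^+,-\sigma)\in\operatorname{Lie}T$. The matrices $A_J$ and $A_{J^+}$ vary independently. Hence, for very general $q$, the subgroup $\exp(\mathbb C\lambda(q))$ is Zariski dense in $T$.

Let $p$ be a frame over such a $q$. Its trajectory is its orbit under the subgroup $\exp(\mathbb C\lambda(p))$ of the algebraic group $T(\mathcal A_r)$, which is the product of $T$ and a vector group. The Zariski closure of this subgroup contains the semisimple parts $\exp(s\lambda(q))$ of its elements, and so it contains $T$. Thus an element of $I_r$ that is regular at $p$ is constant on $Tp$. This proves the first assertion.

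An invariant subbundle of $\Omega$, read in $1$-frames, is a rational map from $P_1$ to a Grassmannian with coordinates in $I_1$. The second assertion follows. ∎

### 4.2. Invariant subbundles

**Lemma 6.** *An invariant rational subbundle $W\subset\Omega$ containing $dh_2$ equals $\Omega$.*

*Proof.* Let $F$ be the set of algebraic functions $f$ on $M$ with $df\in W$. It is an algebraically closed field containing the Casimirs. It is stable under the $X_i$ and, by Lemma 5, under all the $X_{\sigma_a}$. So if an element of $F$ is a finite sum of $T_J$-weight vectors, each weight component lies in $F$.

*Spectra of sums.* Let $k\ge3$ and $J=\{1,k\}$, and work in an eigenbasis of $A_J$. For $a\ne b$, the nonzero function $f_{ab}=(A_1)_{ab}(A_2)_{ba}$ is a weight component of $h_2$, so it lies in $F$. Since $X_kf_{ab}=(\sigma_a-\sigma_b)f_{ab}$, we get $\sigma_a-\sigma_b\in F$. The sum $\sum\sigma_a$ is a Casimir, so the spectrum of $A_1+A_k$ lies in $F$.

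In particular $h_3\in F$. Exchanging the indices $2$ and $3$ shows that the spectrum of $A_1+A_2$ lies in $F$.

Next take $J=\{2,k\}$. In an eigenbasis of $A_J$, the weight component $(A_2)_{ab}(A_1)_{ba}$ of $h_2$ is invariant under simultaneous conjugation of $A_1,A_2,A_k$. By (1), the field $X_2+X_k$ multiplies it by $\sigma_b-\sigma_a$. So the spectrum of $A_2+A_k$ also lies in $F$.

*Cubic traces.* Choose a basis in which $A_1+A_2=D=\operatorname{diag}(\sigma_a)$. Write $Y=A_1$ and $C=A_k$, with $k\ge3$. The functions $\operatorname{tr}(Y+C)^2$, $\operatorname{tr}(Y+C)^3$ and $\operatorname{tr}(D-Y+C)^3$ lie in $F$. For $a\neq b$, their components of weight $t_a/t_b$ under $T_{\{1,2\}}$ are, up to numerical factors,
$$\begin{gathered}Y_{ab}C_{ba},\qquad (Y^2)_{ab}C_{ba}+Y_{ab}(C^2)_{ba},\\ \big((Y^2)_{ab}-(\sigma_a+\sigma_b)Y_{ab}\big)C_{ba}-Y_{ab}(C^2)_{ba}.\end{gathered}$$
Put $\kappa_{ab}(Y)=(Y^2)_{ab}/Y_{ab}$. Dividing the last two expressions by the first, we obtain
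$$Y_{ab}C_{ba},\quad\kappa_{ab}(Y),\quad\kappa_{ba}(C)\ \in F\qquad(a\ne b). \tag{2}$$

*Recovering $Y$.* Fix $D$ with distinct entries. Consider the following functions of $Y$, all of which lie in $F$: the $\kappa_{ab}(Y)$, the trace $\operatorname{tr}Y^2$, and the coefficients of $\det(\lambda-D+Y)$. We compute the common kernel of their differentials at the matrix $E$ with all entries equal to $1$.

Let $\Pi=E/m$, a projector of rank one, and let $Z$ lie in this kernel. The conditions $d\kappa_{ab}(Z)=0$ say that
$$EZ+ZE-mZ=m\big(\Pi Z\Pi-(1-\Pi)Z(1-\Pi)\big)$$
is diagonal. This matrix commutes with $E$, so it is scalar. The condition from $\operatorname{tr}Y^2$ gives $\Pi Z\Pi=0$. So the scalar is zero, and $(1-\Pi)Z(1-\Pi)=0$.

Thus $Z$ is tangent at $E$ to the matrices of rank one, and $Z_{ab}=w_a+v_b$ for some vectors $w,v$. For $Y$ of rank one,
$$\det(\lambda-D+Y)=\prod_a(\lambda-\sigma_a)\cdot\Big(1+\sum_a\frac{Y_{aa}}{\lambda-\sigma_a}\Big).$$
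Hence $Z_{aa}=0$ for all $a$, and $Z=[\operatorname{diag}(w),E]$.

Normalize the eigenbasis by $Y_{1b}=1$ for $b\ge2$. On this slice the kernel just computed is zero. So the functions above, together with the $\sigma_a$, determine a general pair $(D,Y)$ up to finitely many choices. Since $F$ is algebraically closed, all entries of $Y$ lie in $F$.

*Recovering $C$.* By (2), the off-diagonal entries of $C$ lie in $F$. Then $\kappa_{ba}(C)\in F$ gives $C_{aa}+C_{bb}\in F$. These sums determine the diagonal of $C$ if $m\ge3$. If $m=2$, use also $\operatorname{tr}(DC)=\operatorname{tr}(A_1A_k)+\operatorname{tr}(A_2A_k)\in F$.

So $F$ contains all entries of all the $A_i$ in this basis. Therefore $F\supset\mathbb C(M)$ and $W=\Omega$. ∎

Lemma 6 applies to $R_0\subset\mathcal J_0=\Omega$. Hence **$I_0$ consists of Casimirs**.

### 4.3. Colliding eigenvalues

Let $\Delta$ be the discriminant of the characteristic polynomial of $A_1+A_3$. Its zero set in $\mathfrak{gl}_m^n$ is irreducible. At a general point of it, $A_1+A_3$ has one Jordan block of size two and its other eigenvalues are simple. The differential of the discriminant at such a matrix is nonzero and vanishes on scalars.

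The derivative of $A_1+A_3$ along $X_2$ is $[A_2,A_1]$. With $A_1+A_3$ fixed, these commutators span $\mathfrak{sl}_m$. So $X_2\Delta\ne0$ at a general point of $\{\Delta=0\}$. In particular, this hypersurface is not among the $X_2$-invariant ones removed in the definition of $M$. It defines an irreducible hypersurface $H\subset M$, and **$X_2$ is transverse to $H$ at a general point**.

**Lemma 7.** *At a general point $q\in H$ we have $0\ne(d_q\Delta)^{r+1}\in R_r(q)$.*

*Proof.* The subbundle $R_r$ is regular at $q$, and $d_q\Delta\neq0$ by transversality. Let $\sigma_1,\sigma_2$ be the colliding eigenvalues. Near $q$, the function $\delta=(\sigma_1-\sigma_2)^2$ is holomorphic and equals $\Delta$ times a unit.

At a nearby point $q'\notin H$, Lemma 5 shows that $R_r(q')$ contains the jet of $\sqrt\delta=\sigma_1-\sigma_2$. This jet is
$$\sum_{k=1}^{r+1}\binom{1/2}{k}\,\delta(q')^{1/2-k}\,\big(\delta-\delta(q')\big)^k .$$
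Multiply it by $\delta(q')^{r+1/2}$ and let $q'\to q$. The limit is $\binom{1/2}{r+1}(d_q\delta)^{r+1}$, and the binomial coefficient is nonzero. ∎

### 4.4. Frames of order one

**Lemma 8.** *Let $V$ be a symplectic vector space, and let $\mathfrak h\subset\operatorname{Sym}^2V$ be a Lie subalgebra for the Poisson bracket. Suppose that $N=\{\xi:\xi^2\in\mathfrak h\}$ spans $V$. Then there is an orthogonal decomposition $V=W_1\oplus\dots\oplus W_l$ with $N=W_1\cup\dots\cup W_l$.*

*Proof.* We have $\{\xi^2,\eta^2\}=4\{\xi,\eta\}\xi\eta$. So two non-orthogonal elements of $N$ span a plane contained in $N$.

Let $W$ be a maximal linear subspace of the closed cone $N$. If $\eta\in N$ is not orthogonal to $W$, then a dense subset of $W+\mathbb C\eta$ lies in $N$, and so $\eta\in W$. Thus $N\subset W\cup W^\perp$. Since $N$ spans $V$, the space $W$ is nondegenerate. Every other maximal subspace of $N$ lies in $W^\perp$. The maximal subspaces therefore give the decomposition. ∎

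**Lemma 9.** *We have $R_1\supset\operatorname{Sym}^2\Omega$. Hence $I_1=I_0$.*

*Proof.* For general $q$, put
$$\mathfrak h_q=R_1(q)\cap\operatorname{Sym}^2\Omega_q,\qquad N_q=\{\xi\in\Omega_q:\xi^2\in\mathfrak h_q\}.$$
The space $\mathfrak h_q$ consists of the infinitesimal symplectic transformations that kill the restrictions of generators of $I_1$ to the fibre of $P_1$ over $q$. So it is a Lie algebra.

Pass to the cover $M'$ on which the eigenvalues $\sigma_a$ of $A_1+A_2$ are ordered, and put $T=T_{\{1,2\}}$. Let $\Sigma_q$ be the span of the $d_q\sigma_a$. It contains $d_qh_2\ne0$.

*Claim. For very general $q$, the cone $N_q$ contains an irreducible constructible set that spans $\Sigma_q$.*

The space $R_1(q)$ contains the jets of the $\sigma_a$ and of $h_2$, and $2h_2-\sum\sigma_a^2$ is a Casimir. So it contains the jet of $\sum(\sigma_a-\sigma_a(q))^2$. That is, $\sum(d_q\sigma_a)^2\in\mathfrak h_q$. Up to a nonzero factor, this element acts on $\Omega_q$ by
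$$S\xi=\sum_a\xi(X_{\sigma_a})\,d_q\sigma_a ,$$
and $S^2=0$. Bracketing it twice with $\xi^2$ gives a nonzero multiple of $(S\xi)^2$. Hence $S(N_q)\subset N_q$.

The preimage $H'\subset M'$ of $H$ is irreducible. To see this, take $A_1+A_2$ diagonal and use $A_1,\ A_1+A_3,\ A_4,\dots,A_n$ as the other coordinates. It is not $T$-invariant, because $X_2$ is tangent to the $T$-orbits and transverse to $H'$. The Lie algebra of its stabilizer in $T$ is stable under permutations of the eigenvalues, which act irreducibly on $\operatorname{Lie}T$. So this Lie algebra is zero. It follows that, for each of the countably many subtori $T'\ne1$, the points of $H'$ whose $T'$-orbit lies in $H'$ form a proper closed subset of $H'$.

The map $T\times H'\to M'$ given by $(t,x)\mapsto t^{-1}x$ is dominant. Its fibre over a very general $q$ is the hypersurface $\{t\in T:tq\in H'\}$. Let $Z$ be an irreducible component of this fibre. Given countably many proper closed subsets of $H'$, a dimension count shows that $Zq$ lies in none of them when $q$ is very general. Therefore:

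- no nontrivial subtorus of $T$ preserves $Z$;
- for general $t\in Z$, Lemma 7 applies at $tq$, and the orbit $Tq$ is transverse to $H'$ at $tq$.

For such $t$, put $\xi_t=d_q(\Delta\circ t)$. Lemmas 5 and 7 give $\xi_t\in N_q$. The vector $v(t)=(\xi_t(X_{\sigma_a}))_a$ lies in $(\operatorname{Lie}T)^*=\{v:\sum v_a=0\}$, and it is a nonzero conormal vector to $Z$ at $t$.

The $v(t)$ span $(\operatorname{Lie}T)^*$. Otherwise a nonzero translation-invariant vector field on $T$ would be tangent to $Z$, and the stabilizer of $Z$ would contain a nontrivial subtorus. Since $\sum d\sigma_a=0$, it follows that the covectors $S\xi_t=\sum v_a(t)\,d_q\sigma_a$ span $\Sigma_q$. They form an irreducible subset of $N_q$, which proves the claim.

The spans of the cones $N_q$ form an invariant rational subbundle of $\Omega$. It contains $dh_2$ by the claim, so it equals $\Omega$ by Lemma 6. By Lemma 8, the irreducible components of $N_q$ are linear subspaces whose direct sum is $\Omega_q$.

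By the claim, one of these components contains $\Sigma_q$. Call it $W(q)$. It is the unique component containing $d_qh_2$. This description is constructible in $q\in M$, so $W$ is a rational subbundle.

Let $\varphi_s$ be the flow of some $X_i$. For small $s$, the space $\varphi_s^*W(\varphi_sq)$ varies continuously in the finite set of components of $N_q$, so it is constant. Thus $W$ is invariant, and Lemma 6 gives $W=\Omega$. So $\mathfrak h_q$ contains all squares and equals $\operatorname{Sym}^2\Omega_q$. ∎

### 4.5. Proof of Proposition 4

We know that $I_1=I_0$ consists of Casimirs. Let $r\ge2$. In the domain of regularity of $R_r$, consider the locus where $R_r(q)\cap\operatorname{Sym}^{r+1}\Omega_q\ne0$. It is Zariski closed and preserved by the local flow of $X_2$. By Lemma 7 it contains the general points of $H$. Since $X_2$ is transverse to $H$, this locus is the whole domain.

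So $R_r\cap\operatorname{Sym}^{r+1}\Omega$ is a nonzero invariant rational subbundle. Read in $1$-frames, it is an $Sp_d$-equivariant rational map from $P_1$ to a Grassmannian of $\operatorname{Sym}^{r+1}(\mathbb C^d)^*$, with coordinates in $I_1$. Since $I_1=I_0$, this map is constant on the general fibres of $P_1\to M$. Its values are therefore $Sp_d$-stable subspaces.

The symmetric powers of the standard representation of $Sp_d$ are irreducible. Hence $R_r\supset\operatorname{Sym}^{r+1}\Omega$, which means that $I_r=I_{r-1}$. The proposition follows by induction. ∎

## 5. Proof of Theorem C

The map $\mu_s:A\mapsto s^2A$ permutes the fibres of $M\to\Theta$ and multiplies the symplectic form by $s^2$. It lifts to $P_r$ by $p\mapsto\mu_s\circ p\circ s^{-1}$. The fields $X_i$ are quadratic, so $(X_if)\circ\mu_s=s^2X_i(f\circ\mu_s)$.

Suppose that $\mathcal Df=0$. Expand $f\circ\mu_s=\sum_{k\ge k_0}s^kf_k$ as a Laurent series in $s$, with $f_k\in\mathbb C(P_r)(u)$. Put $f_k=0$ for $k<k_0$. Then
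$$\frac{\partial f_k}{\partial u_1}+\sum_{i=2}^n\frac{X_if_{k-2}}{u_1-u_i}=0\qquad\text{for all }k. \tag{3}$$

We show by induction that $\partial/\partial u_1$ and all the $X_i$ kill $f_k$. If this holds for $f_{k-2}$, then (3) shows that $f_k$ is independent of $u_1$. Equation (3) for $k+2$ then shows that $-X_if_k$ is the residue at $u_1=u_i$ of the derivative of a rational function of $u_1$. Hence $X_if_k=0$.

Apply Proposition 4 for general values of $u_2,\dots,u_n$. Every $f_k$ is killed by all vector fields tangent to the fibres of $P_r\to\Theta$, and also by $\partial/\partial u_1$. The same then holds for $f\circ\mu_s$, and hence for $f$. So $f$ is algebraic over $\mathbb C(\Theta)(u_2,\dots,u_n)$. ∎

If $f$ is defined over $\mathbb Q$, the vanishing of these derivatives shows that it is algebraic over $\mathbb Q(\Theta)(u_2,\dots,u_n)$.

## 6. Proof of Theorem B

Let $A$ be a generic solution, let $a\in M(\mathcal M)$ be its class, and let $\theta\in\Theta(\mathbb C)$ be the constant image of $a$. Genericity means that $(u,a)$ is a generic point of $\mathbb A^n\times M$ over $\mathbb Q$. Put $F=\mathbb Q(\theta,u)$, so that $\operatorname{trdeg}F(a)/F=d$.

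The system is symmetric in the indices, so it suffices to argue with $\partial=\partial_1$. We use the following consequence of the linear disjointness of constants [Ko, Chapter II, §1].

**(∗∗)** Let $K\subset K'$ be $\partial$-fields such that the constants of $K'$ are algebraic over $K$. Then every tuple $c$ of constants in an extension of $K'$ satisfies $\operatorname{trdeg}K'(c)/K'=\operatorname{trdeg}K(c)/K$.

**Proposition 10.** *Let $K\supset F$ be a $\partial$-subfield of any $\partial$-field containing $F(a)$. Then $e=\operatorname{trdeg}K(a)/K$ is $0$ or $d$.*

*Proof.* Let $\mathcal D$ act on $K[M]=K\otimes\mathbb Q[M]$ as $\partial+\sum_i(u_1-u_i)^{-1}X_i$. Since $a$ is a solution, its ideal $\mathfrak p\subset K[M]$ is $\mathcal D$-stable.

*Reduction to finitely generated $K$.* Choose a $\mathbb Q$-basis of $\mathbb Q[M]$, and a subset $\mathcal B$ of it that gives a $K$-basis of $K[M]/\mathfrak p$. For every other basis element $g$ there is a unique relation
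$$g-\sum_{b\in\mathcal B}c_{g,b}\,b\in\mathfrak p .$$
The field $K_1=F(c_{g,b})$ is the field of definition of $\mathfrak p$ over $F$, so it is finitely generated. Applying $\mathcal D$ to these relations and reducing modulo $\mathfrak p$ shows that $\partial c_{g,b}\in K_1$. Replacing $K$ by $K_1$ does not change $e$. So we may assume that $L=K(a)$ has finite transcendence degree over $F$.

*A constant jet.* Suppose that $0<e<d$, and fix $r\ge2$. Let $p$ be a generic point over $L$ of the fibre of $P_r$ above $a$. The lift of $\mathcal D$ to $P_r$ extends $\partial$ to $L'=L(p)$. View $p$ as a surjection
$$p:L'[M]\longrightarrow L'[w_1,\dots,w_d]/(w)^{r+1}.$$
By the definition of the lift, it intertwines $\mathcal D$ with the coefficientwise action of $\partial$.

So $c=p(\mathfrak pL'[M])$ is a $\partial$-stable subspace, and its reduced echelon basis has constant coefficients. Thus $c$ is a constant point of a Grassmannian. Geometrically, $c$ is the $r$-jet at $a$ of the variety defined by $\mathfrak p$, read in the frame $p$. This variety lies in the fibre of $M$ over $\theta$, and it is smooth of dimension $e$ at $a$.

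*An upper bound for its orbit.* The differential field $F(p)$ is isomorphic to $(\mathbb Q(P_r)(u),\mathcal D)$. By Theorem C, its constants are algebraic over $F$. By (∗∗), applied to $F(a)\subset F(p)$, the frame $p$ remains generic in its fibre over $F(a,c)$.

Let $y$ be the image of $\mathfrak p$ in the algebra of $r$-jets at $a$. It is the transport of $c$ by the generic frame $p$. So its transcendence degree over $F(a,c)$ equals $\dim G_rc$. But $y$ is defined over $L$. Hence
$$\dim G_rc\le\operatorname{trdeg}L/F. \tag{4}$$

*A lower bound.* Let $\tau$ be the tangent space of $c$. Since $0<e<d$, there is a linear form $\ell$ with $\ell|_\tau\ne0$ and $X_\ell\notin\tau$. For $2\le k\le r$, the symplectic maps
$$w\mapsto w+s\,\ell(w)^kX_\ell$$
fix the $(k-1)$-jet of $c$ and move its $k$-jet. So the dimension of the orbit grows by at least one at each order, and $\dim G_rc\ge r-1$. This contradicts (4) for large $r$. ∎

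This proves part 1 of Theorem B. For part 2, call a field $K\supset F$ *free* if $\operatorname{trdeg}K(a)/K=d$.

**Adjoining constants to a free $\partial$-field $K$ gives a free field.** Suppose that $K(a)$ contained a constant $f$ transcendental over $K$. Then $a$ would have transcendence degree $d-1$ over the $\partial$-field $K(f)$. Since $d\ge2$, this contradicts Proposition 10. So (∗∗) applies to $K\subset K(a)$ and gives the assertion.

In particular, $\mathbb C(u)$ is free. It remains to show that each step $K\subset K'$ of a $d$-tower preserves freeness.

*Type (a).* We have $\operatorname{trdeg}K'(a)/K'\ge d-\operatorname{trdeg}K'/K>0$. By Proposition 10, $K'$ is free.

*Type (b).* It suffices to treat finitely many generators. These are entries of a vector $y$ satisfying $\partial y=By$, with $B$ a matrix over $K$. Adjoin to $\mathcal M$ a matrix $Y$ of indeterminates, and set $\partial Y=BY$. Then $K(Y)$ is free, and $c=Y^{-1}y$ is constant. So $K(Y,c)$ is free, and hence so is its subfield $K(y)$.

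*Type (c).* Adjoin to $\mathcal M$ a generic point $Y$ of the group, with $(\partial Y)Y^{-1}=(\partial g)g^{-1}$. Then $Y^{-1}g$ is constant, and the same argument applies. ∎

**Proof of Corollary 2.** We show that every field in question is contained in the top of a $d$-tower. Admissible operations never decrease the number of variables, so only systems with $n'\le n$ occur.

A field of functions of fewer than $n$ of the variables is adjoined by a step of type (b). So is a PV extension. The composite of the tops of two $d$-towers is again the top of a $d$-tower, because each type of step is preserved by enlarging the base field.

It remains to consider a solution $B$ of $S_{(n,m')}$ with $m'<m$. Each $B_i$ stays in a fixed conjugacy class, of dimension at most $m'(m'-1)$, and $\sum B_i$ is constant. Therefore
$$\operatorname{trdeg}K_B/\mathbb C(u)\le(n-1)(m-1)(m-2)=d-2(m-1)(n-2)<d .$$
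So adjoining $B$ is a step of type (a).

Finally, $h_2=\operatorname{tr}(A_1A_2)$ is not a Casimir, so it belongs to a transcendence basis of $F(a)/F$. By Theorem B, this basis remains algebraically independent over the top of every $d$-tower. ∎

**Proof of Corollary 3.** Let $B$ be the generic solution of $S_{(n,k)}$ in the statement. By Theorem A, $K_B$ lies in a PV extension of $K_A$. A reduction of $A$ of the stated kind would therefore give one of $B$, contrary to Corollary 2. ∎

## References

- [AB] D. V. Anosov, A. A. Bolibruch, *The Riemann–Hilbert Problem*, Aspects of Mathematics E22, 1994.
- [AIK] F. Andreatta, A. Iovita, M. Kim, *A $p$-adic nonabelian criterion for good reduction of curves*, Duke Math. J. 164 (2015).
- [BCD] D. Blázquez-Sanz, G. Casale, J. S. Díaz Arboleda, *Malgrange–Galois groupoid of Painlevé VI equation with parameters*, arXiv:2005.10291.
- [Ca] G. Casale, *Le groupoïde de Galois de $P_1$ et son irréductibilité*, arXiv:math/0510657.
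- [CD] G. Casale, D. Davy, *Spécialisation du groupoïde de Galois d'un champ de vecteurs*, arXiv:2004.09122.
- [CL] S. Cantat, F. Loray, *Dynamics on character varieties and Malgrange irreducibility of Painlevé VI equation*, Ann. Inst. Fourier 59 (2009).
- [CM] G. Cousin, D. Moussard, *Finite braid group orbits in Aff(ℂ)-character varieties of the punctured sphere*, arXiv:1604.04234.
- [DDLT] A. A. Diaw, K. Diarra, F. Loray, B. Tangue Ndawa, *Character varieties, hexagonal 3-webs and Hess connection*, arXiv:2507.07542.
- [De] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, 1970.
- [DGS] V. Dragović, R. Gontsov, V. Shramchenko, *Triangular Schlesinger systems and superelliptic curves*, arXiv:1812.09795.
- [DM] B. Dubrovin, M. Mazzocco, *On the reductions and classical solutions of the Schlesinger equations*, arXiv:math/0610327.
- [GL] R. R. Gontsov, V. P. Leksin, *On the reducibility of Schlesinger isomonodromic families*, arXiv:1309.7592.
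- [KM] M. Kapovich, J. Millson, *The symplectic geometry of polygons in Euclidean space*, J. Differential Geom. 44 (1996).
- [Ko] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.
- [Mg] B. Malgrange, *Le groupoïde de Galois d'un feuilletage*, in Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38, 2001.
- [Mk] S. Malek, *On the reducibility of the Schlesinger equations*, J. Dynam. Control Systems 8 (2002), 505–527.
- [Mz] M. Mazzocco, *The geometry of the classical solutions of the Garnier systems*, Int. Math. Res. Not. 2002, no. 12, 613–646.
- [Wa] H. Watanabe, *Birational canonical transformations and classical solutions of the sixth Painlevé equation*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 27 (1998).
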